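\documentclass{article}
\title{Yetter-Drinfel'd Hopf Algebras of Coprime Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0em}%
{\baselineskip}{-0em}{\bfseries\normalsize}}
\makeatother

\newcounter{num}
\newenvironment{pflist}{\begin{list}{(\arabic{num})}{\usecounter{num} \leftmargin0cm \itemindent5pt}}{\end{list}}
\newenvironment{pf}{\par\noindent\textbf{Proof.}}{\par\medskip}
\newcommand{\fin}{\hfill$\Box$}

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Sym}{\operatorname{Sym}}
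\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\sVect}{\operatorname{sVec}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Qp}{\overline{\mathbb{Q}}_p}

\begin{document}

\maketitle

\begin{abstract}
We show that, in characteristic zero, a semisimple Yetter-Drinfel'd Hopf algebra over a finite solvable group is a twist of an ordinary Hopf algebra if its dimension is relatively prime to the order of the group. Commutativity is not assumed. Over a cyclic group, such an algebra is itself an ordinary Hopf algebra, and no other abelian group has this property. Over a nilpotent group, we show without any hypothesis on the dimension that every prime dividing the order of the squared quasisymmetry divides the dimension.
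\end{abstract}

\section*{Introduction}
In the axiom that links the product and the coproduct of a Yetter-Drinfel'd Hopf algebra~$A$, the flip of $A \ot A$ is replaced by a quasisymmetry~$\sigma_{A,A}$. If the two maps agree, $A$ is called trivial. P.~Schauenburg has shown that this happens precisely if $A$ is an ordinary Hopf algebra (cf.~\cite{Sch}, Cor.~2). Y.~Sommerh\"auser has proved that a commutative semisimple Yetter-Drinfel'd Hopf algebra over a finite abelian group~$G$ is trivial if its dimension is relatively prime to~$|G|$ (cf.~\cite{So2}, Thm.~3.9; for groups of prime order, \cite{So1}, Cor.~6.7). His argument rests on the primitive idempotents of~$A$ and their cores, which are studied further in~\cite{KS}, and it needs commutativity throughout.

Here we drop commutativity. The conclusion then has to be adjusted. If a finite group~$\Gamma$ acts on an ordinary Hopf algebra, a Drinfel'd twist of~$K[\Gamma]$ deforms its product and its coproduct. The result, which we call a twist of an ordinary Hopf algebra, is in general not trivial. Our first main result says that nothing else can occur, even over solvable groups:

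\begin{thm}
Let $A$ be a semisimple Yetter-Drinfel'd Hopf algebra over~$K[G]$, where $G$ is a finite solvable group whose order is relatively prime to~$\dim(A)$. Then $\sigma_{A,A}^2=\id$, $S_A^2=\id$, and $A$ is a twist of an ordinary Hopf algebra. If $G$ is cyclic, $A$ is trivial.
\end{thm}

The last assertion is sharp, as it fails for every noncyclic abelian group. For commutative~$A$ and abelian~$G$, Sommerh\"auser's theorem says that $A$ is trivial even then; we do not reprove this.

Our second main result removes the coprimality hypothesis as well. It applies in particular to all abelian groups:

\begin{thm}
Let $A$ be a semisimple Yetter-Drinfel'd Hopf algebra over~$K[G]$, where $G$ is a finite nilpotent group. Then every prime that divides the order of~$\sigma_{A,A}^2$ or the order of~$S_A^2$ divides~$\dim(A)$.
\end{thm}

This is a braided counterpart of the theorem of P.~Etingof and S.~Gelaki that the primes dividing the exponent of a semisimple Hopf algebra divide its dimension (cf.~\cite{EG}). We prove both results in Paragraph~\ref{Main} for more general Hopf algebras than group rings; the first one holds over every semisimple Hopf algebra whose module category is solvable. One may expect the first result to hold over all semisimple Hopf algebras. We have not been able to prove this, not even for $K[A_5]$, and we do not know whether the second result extends to groups that are not nilpotent.

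Section~\ref{Sec:Prelim} collects the facts that we need about Hopf algebras in modular categories. In Section~\ref{Sec:Int}, we show that certain closed diagrams built from~$A$ are $p$-adic integers if $p$ does not divide~$\dim(A)$. The first step is the integrality of link invariants. This is only a tool here, but we know no reference for it and therefore give a proof. It uses harmonic maps to buildings and is inspired by P.~Godfard's use of nonabelian Hodge theory for conformal blocks (cf.~\cite{Go}); for the role of this integrality question elsewhere, see~\cite{Ga}. The passage from links to graphs uses tensor powers, in a way suggested by the growth arguments of P.~Etingof and D.~Penneys (cf.~\cite{EP}). Section~\ref{Sec:Triv} combines integrality with variants of two classical arguments, Dedekind's for the independence of characters and Burnside's for their zeros, and ends with the main results.

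The base field~$K$ is algebraically closed of characteristic zero. All our data are defined over a countable algebraically closed subfield, which embeds into~$\Qp$. Whenever a prime~$p$ has been fixed, we therefore assume that $K=\Qp$, with absolute value~$|\cdot|$ and valuation ring~$\cO$. A statement is cited by the number of the paragraph that contains it.

\section{Preliminaries} \label{Sec:Prelim}
\subsection{} \label{Cat}
For fusion categories, we refer to \cite{EGNO} and~\cite{DGNO2}. All fusion categories below are integral, and they carry the spherical structure for which the dimension~$d(X)$ of an object is its Frobenius-Perron dimension. In a braided fusion category~$\cB$, we write $\sigma$ for the quasisymmetry and $\theta$ for the twist, and we call $\sigma_{Y,X}\sigma_{X,Y}$ the monodromy of $X$ and~$Y$. Twists and monodromies have finite order, and the primes dividing these orders divide~$\dim(\cB)$ (cf.~\cite{Et}). If $\cB$ is nilpotent, it is the Deligne product of subcategories~$\cB_p$ of $p$-power dimension (cf.~\cite{DGNO1}, Thm.~1.1). Solvability passes to centers, subcategories, and quotients, and $\Rep(G)$ is solvable if and only if $G$ is (cf.~\cite{ENO2}, Prop.~4.5).

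In a modular category~$\cD$ with $S$-matrix $(S_{XY})$, the characters of the Grothendieck ring are the maps $Y \mapsto S_{XY}/d(X)$ for simple~$X$. Their values are algebraic integers, and $d(X)^2$ divides~$\dim(\cD)$. The projector of an object~$X$ onto its $\one$-isotypic component is
\begin{equation} \label{Kirby}
e_X = \frac{1}{\dim(\cD)} \sum_{Z \text{ simple}} d(Z) \cdot (\text{a loop colored by $Z$ around } X).
\end{equation}

An endomorphism~$T$ of an object~$X$ decomposes $X$ into generalized eigenobjects~$X_\vartheta$, and $\Tr(T^n)=\sum_\vartheta d(X_\vartheta)\vartheta^n$. The numbers $d(X_\vartheta)$ are positive integers. Hence, if $|\Tr(T^n)| \le Cb^n$ for all $n \ge 1$, then all eigenvalues of~$T$, and therefore also $\Tr(T)$, have absolute value at most~$b$.

\subsection{} \label{Hopf}
The finite-dimensional Yetter-Drinfel'd modules over a semisimple Hopf algebra~$H$ form a modular category of dimension~$\dim(H)^2$. A semisimple Yetter-Drinfel'd Hopf algebra~$A$ over~$H$ is finite-dimensional, and by \cite{So2}, Prop.~1.5 and its proof, $S_A^2$ is equal to $\theta_A$ or its inverse, depending on conventions. The same proposition gives the following two properties:
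\begin{enumerate}
\item There is a two-sided integral $\Lambda: \one \to A$ with $\varepsilon_A\Lambda=1$.
\item The character $\lambda: A \to \one$ of the regular representation is a two-sided integral for the convolution product.
\end{enumerate}
By a semisimple Hopf algebra in a modular category~$\cC$, we mean a Hopf algebra in~$\cC$ with these two properties. They are preserved by braided tensor functors. We always write $m:=d(A)$.

\subsection{} \label{Etale}
Let $L$ be a connected \'etale algebra in a modular category~$\cD$, i.e., a commutative separable algebra with $\Hom(\one,L)=K\eta$, where $\eta$ is the unit (cf.~\cite{DMNO}, Sec.~3; \cite{KO}). Let $\mu$ be its product and $\epsilon: L \to \one$ the morphism with $\epsilon\eta=1$. We have $\theta_L=\id$, and the pairing $\epsilon\mu$ is nondegenerate. If we use this pairing to identify $L$ with its dual, $\mu$ becomes a trivalent vertex that is invariant under rotation. The rotated vertex $\Delta: L \to L \ot L$ satisfies $\mu\Delta=d(L)\id$.

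The right $L$-modules form a fusion category~$\cD_L$, in which dimensions are divided by~$d(L)$, and the local modules form a ribbon category. The tensor product over~$L$, the dualities, and the projector of a module onto its largest local submodule are all given by diagrams in $\mu$, $\eta$, and the module actions, with powers of~$d(L)$ as the only denominators (cf.~\cite{KO}).

\subsection{} \label{Double}
Let $A$ be a semisimple Hopf algebra in a modular category~$\cC$. By Maschke's argument, the categories $\cE$ and~$\cE'$ of left modules and left comodules over~$A$ are fusion categories. Let $\cD$ be the category of Yetter-Drinfel'd modules over~$A$ in~$\cC$ (cf.~\cite{Be}). Its quasisymmetry
$$\tau_{Y,V} = (\mu_V \ot \id_Y)(\id_A \ot \sigma_{Y,V})(\delta_Y \ot \id_V)$$
involves only the coaction~$\delta_Y$ on~$Y$ and the action~$\mu_V$ on~$V$. In the Drinfel'd center of~$\cE$, the trivial modules form a copy of~$\cC$ with the reverse quasisymmetry, and $\cD$ is their centralizer (cf.~\cite{La}, Prop.~3.36). So $\cD$ is modular of dimension $m^2\dim(\cC)$.

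The forgetful functors from $\cD$ to $\cE$ and~$\cE'$ are central and surjective. Their right adjoints $I$ and~$I'$ are given by coinduction: $I(M)$ is the cofree comodule $A \ot M$, while $I'(M)$ is the module coinduced from the object~$M$, and the counit of the second adjunction is evaluation at the unit of~$A$. By \cite{DMNO}, Lem.~3.5, the objects $L_1:=I(\one)$ and $L_2:=I'(\one)$ are connected \'etale algebras in~$\cD$, both of dimension~$m$. We denote the largest trivial submodule of a module~$M$ by~$M^A$, and we use two facts:
\begin{enumerate}
\item There is a tensor equivalence $\cD_{L_1} \simeq \cE$ that takes the free module $Y \ot L_1$ to~$Y$. It restricts to a braided equivalence between the local modules and~$\cC$ (cf.~\cite{DMNO}, Lem.~3.5 and Cor.~3.30). The local part of $Y \ot L_1$ therefore corresponds to~$Y^A$.
\item The counit restricts to an isomorphism $I'(M)^A \to M$. In particular, the counit $\nu: L_2 \to \one$ is a homomorphism of comodule algebras, and $\nu \ot \id: (L_2 \ot Y)^A \to Y$ is an isomorphism in~$\cC$ for all $Y \in \cD$.
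\end{enumerate}

\section{Integrality} \label{Sec:Int}
\subsection{} \label{Harm}
In this section, a prime~$p$ is fixed. We begin by quoting a result from the theory of harmonic maps to buildings:

\begin{thm}
Let $k$ be a finite extension of~$\mathbb{Q}_p$. To every smooth connected complex projective variety~$Z$ and every representation $\varrho: \pi_1(Z) \to \GL_N(k)$, one can attach symmetric differentials $\omega_j(\varrho) \in H^0(Z,\Sym^j\Omega^1_Z)$, for $j \ge 1$, such that the following holds:
\begin{enumerate}
\item They depend only on the isomorphism class of~$\varrho$ and are additive for direct sums.
\item They commute with pullback along morphisms of such varieties.
\item Locally on a dense open subset, $\omega_j(\varrho)=\alpha_1^j+\dots+\alpha_N^j$ for holomorphic $1$-forms $\alpha_1,\dots,\alpha_N$. If these forms vanish, the eigenvalues of all elements of the image of~$\varrho$ lie in~$\cO$.
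\end{enumerate}
\end{thm}

For semisimple~$\varrho$, the local system carries a pluriharmonic norm (cf.~\cite{GS}; \cite{DM}, Thm.~A). The $\alpha_i$ are the roots of its characteristic polynomial, and they vanish only if the norm is constant. This polynomial does not depend on the choice of the norm (cf.~\cite{Ey}; \cite{DM}, Thm.~B and Thm.~C), and it commutes with pullback (cf.~\cite{BBT}, Prop.~10.37). For general~$\varrho$, one uses the semisimplification, which commutes with pullback because pullbacks of semisimple local systems are semisimple (cf.~\cite{Si}).

\subsection{} \label{Links}
We apply this to braid groups:

\begin{thm}
The invariant of a framed link colored by objects of a modular category~$\cD$ lies in~$\cO$.
\end{thm}
\begin{pf}
\begin{pflist}
\item
The category is defined over a finite extension of~$\mathbb{Q}_p$. Let $U_n \subset \mathbb{C}^n$ be the set of points $(w_1,\dots,w_n)$ with distinct coordinates, and fix an object~$X$. For objects $X_1,\dots,X_n$, the pure braid group $\pi_1(U_n)$ acts on $\Hom(X,X_1 \ot \dots \ot X_n)$. The braid traced out by a meromorphic map from a punctured disc to~$U_n$ is a product of powers of commuting full twists of groups of strands, so it acts with finite order. By Selberg's lemma, $U_n$ has a finite Galois cover on which the monodromy group is torsion-free. On this cover, the local system extends to every smooth compactification.

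Rational maps between smooth projective varieties become morphisms after blowing up. Theorem~\ref{Harm} therefore shows that the differentials~$\omega_j$ of the extension descend to~$U_n$, do not depend on our choices, and commute with pullback along morphisms between the spaces~$U_n$.

\item
Fix $j \ge 1$ and $s \ge 0$. Let $Q(X_1,\dots,X_n)$ be the holomorphic function on~$U_n$ obtained by evaluating $\omega_j$ on the vector field
$$\xi_s := w_1^s\,\partial_1+\dots+w_n^s\,\partial_n.$$
It is additive in each~$X_i$ and invariant under simultaneous permutations of the points and the objects. Scaling all coordinates does not change the isomorphism class of the local system, so $Q$ is homogeneous of degree $j(s-1)$. If $X_n=\one$, the local system is pulled back from~$U_{n-1}$, so that $Q(X_1,\dots,X_{n-1},\one)=Q(X_1,\dots,X_{n-1})$. Finally, $Q(X_1)=0$, because $U_1$ is simply connected.

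\item
We claim that $Q$ is a polynomial and that
$$Q(X_1,X_2,X_3,\dots,X_n)|_{w_1=w_2} = Q(X_1 \ot X_2,X_3,\dots,X_n).$$
Consider the part of the hyperplane $w_1=w_2$ that lies on no other diagonal; it is a copy of~$U_{n-1}$. The normalization of our cover is smooth over it, with a local coordinate~$t$ satisfying $t^e=w_1-w_2$. We choose a compactification that contains this normalization. Since $w_1-w_2$ divides $w_1^s-w_2^s$, the field $\xi_s$ lifts to a holomorphic vector field that is tangent to the divisor $t=0$, where it induces the field $\xi_s$ of~$U_{n-1}$. So $Q$ extends holomorphically across this part of the hyperplane. The same holds for the other diagonals, and by Hartogs' theorem $Q$ is entire. Being homogeneous, it is a polynomial.

A punctured tubular neighborhood of our copy of~$U_{n-1}$ has the fundamental group $\pi_1(U_{n-1}) \times \mathbb{Z}$, where the first factor is embedded by doubling a strand. Hence, after a further finite cover, the local system on the divisor $t=0$ becomes the one that belongs to $X_1 \ot X_2,X_3,\dots,X_n$. The formula now follows from the second assertion of Theorem~\ref{Harm}.

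\item
Extend $Q$ multilinearly to the complexified Grothendieck ring. This ring is commutative and semisimple, so its unit is a sum of primitive idempotents~$f_b$. By the third step, $Q(f_{b_1},\dots,f_{b_n})$ is divisible by $w_i-w_l$ whenever $b_i \neq b_l$. If the $b_i$ are not all equal, there are at least $n-1$ such factors, so this polynomial is zero if $n-1>j(s-1)$. It is then zero for smaller~$n$ as well, as we see by appending further arguments~$\one$ and expanding them in idempotents. In the remaining case, the same expansion gives
$$Q(f_b,f_b,\dots,f_b)=Q(f_b,\one,\dots,\one)=Q(f_b)=0.$$

\item
We have shown that $\sum_i \alpha_i(\xi_s)^j=0$ for all $j$ and~$s$, so that all $\alpha_i(\xi_s)$ vanish. The fields $\xi_0,\dots,\xi_{n-1}$ span every tangent space of~$U_n$, so the forms $\alpha_i$ vanish. Every colored braid has a power in the fundamental group of our cover, and therefore its eigenvalues lie in~$\cO$. Up to roots of unity that account for the framing, the invariant of a link with simple colors is the trace of such a braid.\fin
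\end{pflist}
\end{pf}

\subsection{} \label{Growth}
We now allow vertices. Choose representatives of the simple objects of the modular category~$\cD$. For three of them, choose a basis of $U_{ab}^c:=\Hom(c,a \ot b)$, and give $\Hom(a \ot b,c)$ the basis that is dual with respect to composition.

\begin{lemma}
There is a constant~$C$ such that every closed diagram with simple colors and $k$ coupons from these bases has absolute value at most~$C^k$.
\end{lemma}
\begin{pf}
\begin{pflist}
\item
If we leave the coupons empty, a diagram with $k \ge 1$ coupons defines a tensor with $k$ indices on the spaces~$U_{ab}^c$. The group $\bG:=\prod \GL(U_{ab}^c)$ acts on these tensors. To contract two indices, we move the two coupons next to each other. The sum over the dual bases is then $d(c)$ times the projector~(\ref{Kirby}) for $a \ot b \ot c^*$. By Theorem~\ref{Links}, a complete contraction of diagram tensors with $k$ indices in total therefore has absolute value at most $|\dim(\cD)|^{-k/2}$.

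\item
Let $\bt$ be the tuple formed by the matrices of the associativity constraint, of the quasisymmetry, and of their inverses. Up to nonzero factors, these are the tensors of tetrahedra and of theta graphs with one crossing. An element of~$\bG$ that fixes~$\bt$ is a braided autoequivalence that fixes all simple objects, so it fixes every diagram tensor. By Ocneanu rigidity (cf.~\cite{ENO1}, Thm.~2.27), the identity component of the stabilizer of~$\bt$ is the central torus~$T$ whose elements act on $U_{ab}^c$ by scalars of the form $\kappa_a\kappa_b/\kappa_c$.

A point in the closure of the orbit~$\bG\bt$ again defines a semisimple braided category with the same fusion rules. This category is rigid. Indeed, rigidity amounts to the nonvanishing of one entry of the associativity constraint, and one of its inverse, for each triple $a,a^*,a$, and the product of these two entries is a $\bG$-invariant function with value~$d(a)^{-2}$. So the stabilizer of such a point also has the identity component~$T$. All orbits in the closure thus have the same dimension, which means that $\bG\bt$ is closed.

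\item
Let $t$ be any diagram tensor. The orbit of $(\bt,t)$ is the graph of a morphism defined on~$\bG\bt$, so it is closed too. Multiply each tensor in this tuple by $(p\dim(\cD))^k$, where $k$ is its number of indices, and call the result~$v$. Our bases define a lattice~$E$ in the space that contains~$v$, over the integers of a finite extension of~$\mathbb{Q}_p$ over which $v$ is defined.

Let $P$ be a homogeneous invariant polynomial of degree~$n$ on~$E$ with integral coefficients. By the first fundamental theorem of invariant theory, which holds over every commutative ring (cf.~\cite{DP}), its full polarization is an $\cO$-linear combination of complete contractions. The first step gives $|n!\,P(v)| \le |p|^n$, and so $P(v) \in \cO$.

By a theorem of C.~S.~Seshadri, the quotient map from the scheme~$E$ to the spectrum of its ring of invariants takes closed invariant subsets to closed subsets (cf.~\cite{Se}, Thm.~3). As all invariants are integral on~$v$, the closure of the orbit of~$v$ in the scheme~$E$ meets the special fiber. This closure is flat, so it has a point over~$\cO$. In other words, there is $g \in \bG$ such that all entries of~$gv$ lie in~$\cO$.

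\item
Choose a closed subgroup $\bG_1 \subset \bG$ for which $\bG=T\bG_1$ and $T \cap \bG_1$ is finite. Since $T$ fixes~$v$, we can assume that $g \in \bG_1$. The orbit map $\bG_1 \to \bG\bt$ is the quotient by a finite group, and therefore a finite morphism. The entries of $g$ and~$g^{-1}$ thus satisfy fixed monic equations whose coefficients are polynomials in the entries of~$g\bt$. The latter are bounded independently of~$t$. So the entries of $g$ and~$g^{-1}$ are bounded by a constant that does not depend on~$t$, and the assertion follows from $v=g^{-1}(gv)$.\fin
\end{pflist}
\end{pf}

\subsection{} \label{Gap}
Let $L_1$ and~$L_2$ be connected \'etale algebras in~$\cD$ of the same dimension~$m$. A graph diagram is a ribbon diagram whose strands are colored by objects of~$\cD$ and whose only coupons are the trivalent vertices of $L_1$ and~$L_2$. We use the same letter for a closed graph diagram~$D$ and for its value. Let $\rho$ be the smallest number $\rho \ge 1$ such that $|D| \le \rho^k$ for all closed graph diagrams~$D$ with $k$ vertices.

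Such a number exists by Lemma~\ref{Growth}. To see this, orient the edges so that no vertex is a source or a sink. Every vertex is then one of the morphisms $\mu$ and~$\Delta$, which we expand in the chosen bases.

Fix $r \in K$ with $|r| \ge \rho$. A morphism between direct sums of tensor products of colors will be called admissible if its components are $\cO$-linear combinations of graph diagrams in which every trivalent vertex is multiplied by~$r^{-1}$, and in which we also allow $\eta$ and~$\epsilon$. In a closed diagram, $\eta$ and~$\epsilon$ can be removed by the unit axiom and the equation $\epsilon\eta=1$. Therefore the traces of admissible endomorphisms lie in~$\cO$, and by Paragraph~\ref{Cat} so do their eigenvalues. For certain endomorphisms, we can do better:

\begin{lemma}
Let $L$ be $L_1$ or~$L_2$, and let $b: Y \to Y \ot L$ be admissible. Then every eigenvalue~$\vartheta$ of
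$$B := r^{-1}(\id_Y \ot \mu)(b \ot \id_L): Y \ot L \to Y \ot L$$
satisfies $|\vartheta| \le |r|^{-1/m}$.
\end{lemma}
\begin{pf}
\begin{pflist}
\item
We call an endomorphism of this form a multiplier on~$Y$. Multipliers are admissible and $L$-linear. They form an $\cO$-module that contains $r^{-1}\id$.

For an endomorphism~$T$ of an object~$X$, let $\Det(T):=\prod_\kappa |\kappa|^{d(X_\kappa)}$. This is the product of the numbers $|\det(T|\Hom(a,X))|^{d(a)}$ over the simple objects~$a$, so it is multiplicative in~$T$. Let $P:=\id_Y \ot \eta\epsilon$. Since $\epsilon\mu$ is the duality pairing, which has no vertex, $rPB$ is admissible. So $(\id-P+rP)B$ is admissible, and its eigenvalues lie in~$\cO$. The image of~$P$ has dimension~$d(Y)$, and we get
$$\Det(B) \le |r|^{-d(Y)}.$$

\item
Let $M_\kappa$ be the generalized eigenobjects of~$B$, which are $L$-modules. We write $d:=d(Y)$ and $d':=d-d(M_\vartheta)/m<d$. The $n$-th tensor power of $Y \ot L$ in~$\cD_L$ is $Y^{\ot n} \ot L$. Let $B_i$ be the endomorphism that acts as~$B$ on its $i$-th factor. By braiding $L$ past the subsequent factors, we see that $B_i$ is a multiplier on~$Y^{\ot n}$. The same then holds for
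$$B' := t_0r^{-1}\id+t_1B_1+\dots+t_nB_n,$$
where $t_0,\dots,t_n \in \cO$. On $M_{\kappa_1} \ot_L \dots \ot_L M_{\kappa_n}$, the only eigenvalue of~$B'$ is $t_0r^{-1}+\sum_i t_i\kappa_i$. Since the residue field is infinite, we can choose the $t_i$ so that each of these finitely many eigenvalues has the absolute value $\max(|r|^{-1},|\kappa_1|,\dots,|\kappa_n|)$.

The summands in which no $\kappa_i$ is equal to~$\vartheta$ have total dimension~$md'^n$. As $|\vartheta| \le 1$, the first step gives
$$|\vartheta|^{md^n}\,|r|^{-md'^n} \le \Det(B') \le |r|^{-d^n}.$$
Now we take the $md^n$-th root and let $n$ tend to infinity.\fin
\end{pflist}
\end{pf}

\subsection{} \label{Graphs}
This gain can be fed back into the definition of~$\rho$:

\begin{thm}
The value of every closed graph diagram lies in~$\cO$.
\end{thm}
\begin{pf}
\begin{pflist}
\item
Suppose that $D$ has $k_i$ vertices that belong to~$L_i$, and that the vertices of $L:=L_1$ lie in $c$ connected components. We claim that
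\begin{equation} \label{Est}
|D| \le |\dim(\cD)|^{-c}\,|r|^{k_2+(k_1+2c)(1-1/m)}.
\end{equation}
For $c=0$, this is clear. Otherwise, let $\mu^{[n]}: L^{\ot n} \to L$ be the iterated product. If we contract a spanning tree in each of the $c$ components, $D$ takes the form
$$D = (\epsilon\mu^{[n_1]} \ot \dots \ot \epsilon\mu^{[n_c]}) \circ s,$$
where $N:=n_1+\dots+n_c=k_1+2c$ and $s: \one \to L^{\ot N}$ is a graph diagram with $k_2$ vertices. The projectors~(\ref{Kirby}) are natural, and $e_L=\eta\epsilon$. Hence
$$D\,\eta = \mu^{[N]} \circ (e_{L^{\ot n_1}} \ot \dots \ot e_{L^{\ot n_c}}) \circ s = \dim(\cD)^{-c}\,r^{k_2}\,\mu^{[N]} \circ s'$$
for an admissible morphism $s': \one \to L^{\ot N}$.

Let $Y:=\one \oplus L \oplus \dots \oplus L^{\ot(N-1)}$. We define $b: Y \to Y \ot L$ as~$s'$ on the summand~$\one$, and as the identity $L^{\ot i} \to L^{\ot(i-1)} \ot L$ on the other summands. The corresponding multiplier~$B$ permutes the summands of $Y \ot L$ cyclically, and $B^N$ acts on the summand~$L$ by the scalar $r^{-N-k_2}\dim(\cD)^cD$. By Lemma~\ref{Gap}, this scalar has absolute value at most $|r|^{-N/m}$, which is~(\ref{Est}).

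\item
Each of the $c$ components is a trivalent graph and therefore contains a cycle. In each component, we cut one edge that lies on a cycle. This yields an endomorphism $\Theta$ of~$L^{\ot c}$ with $\Tr(\Theta)=D$. The graph diagram $\Tr(\Theta^n)$ has $nk_i$ vertices that belong to~$L_i$. Those of~$L_1$ still lie in only $c$ components, because each component has been replaced by a connected cyclic cover. We apply~(\ref{Est}) to these diagrams and conclude from Paragraph~\ref{Cat} that
$$|D| \le |r|^{k_2+k_1(1-1/m)}.$$
The same holds with $L_1$ and~$L_2$ interchanged, so that $|D| \le |r|^{(k_1+k_2)(1-1/(2m))}$. Letting $|r|$ tend to~$\rho$, we find that $\rho \le \rho^{1-1/(2m)}$, i.e., $\rho=1$.\fin
\end{pflist}
\end{pf}

\subsection{} \label{HopfDiag}
We return to the situation of Paragraph~\ref{Double}. An $A$-diagram is a ribbon diagram in~$\cC$ whose strands are colored by objects of~$\cC$ or by Yetter-Drinfel'd modules over~$A$, and whose only coupons are the morphisms~$\tau_{Y,V}$. We stress that its crossings and dualities are those of~$\cC$.

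\begin{thm}
If $p$ does not divide~$m$, the value of every closed $A$-diagram lies in~$\cO$.
\end{thm}
\begin{pf}
\begin{pflist}
\item
Let $\cT$ be the $\cO$-linear ribbon category that is generated inside~$\cD$ by the graph diagrams for $L_1$ and~$L_2$ and by their units, with the images of its idempotents adjoined. By Theorem~\ref{Graphs}, the endomorphisms of its unit object lie in~$\cO$. Since $m$ is a unit of~$\cO$, the constructions of Paragraph~\ref{Etale} can be carried out in~$\cT$. So the local $L_1$-modules in~$\cT$ form an $\cO$-linear ribbon category~$\cT^0$ with a ribbon functor to~$\cC$, and the endomorphisms of its unit object lie in~$\cO$ as well. It suffices to lift all colors and coupons to~$\cT^0$.

For $X \in \cT$, let $J(X) \in \cT^0$ be the local part of $X \ot L_1$. It lifts~$X^A$. Because the projector onto the local part belongs to~$\cT$, the inclusion $X^A \ot X'^A \to (X \ot X')^A$ lifts to~$\cT^0$, and the duality between $X^*$ and~$X$ restricts to a duality between $J(X^*)$ and~$J(X)$ in~$\cT^0$. An object $x \in \cC$, viewed as a trivial comodule, is lifted by $J(I'(x))$.

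\item
A Yetter-Drinfel'd module~$Y$ is lifted by $F(Y):=J(L_2 \ot Y)$, via the isomorphism $\nu \ot \id$. Let $\kappa_{Y,V}: F(Y) \ot F(V) \to F(Y \ot V)$ be the morphism of~$\cT^0$ induced by
$$(\mu \ot \id_{Y \ot V})(\id_{L_2} \ot \tau_{L_2,Y}^{-1} \ot \id_V): L_2 \ot Y \ot L_2 \ot V \to L_2 \ot Y \ot V.$$
Because $\nu$ is colinear, we have $(\id_Y \ot \nu)\tau_{L_2,Y}=\nu \ot \id_Y$. Because $\nu$ is also multiplicative, $\kappa_{Y,V}$ lifts the identity of $Y \ot V$.

The evaluation of~$Y$ is therefore lifted by $F(\mathrm{ev}) \circ \kappa_{Y^*,Y}$, followed by the isomorphism $F(\one) \cong \one$ induced by~$\nu$. The morphisms $\nu$ and~$\epsilon$ agree on $L_2^A$, which is the image of~$\eta$. So this pairing is the restriction of a duality between $L_2 \ot Y^*$ and $L_2 \ot Y$ in~$\cT$, and by the first step it is a duality in~$\cT^0$. With respect to these dualities, the transpose of $\kappa_{V^*,Y^*}$ is a morphism $\kappa'_{Y,V}: F(Y \ot V) \to F(Y) \ot F(V)$ of~$\cT^0$ that also lifts the identity. Then $\kappa'_{V,Y} \circ F(\tau_{Y,V}) \circ \kappa_{Y,V}$ lifts~$\tau_{Y,V}$.\fin
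\end{pflist}
\end{pf}

\section{Triviality} \label{Sec:Triv}
\subsection{} \label{Rigid}
In this section, $A$ is a semisimple Hopf algebra in a modular category~$\cC$, and $\cB$ is the fusion subcategory that it generates. In this paragraph and the next, $p$ is a prime that does not divide~$m$.

We call a morphism bounded if it is an $\cO$-linear combination of $A$-diagrams. For any morphism~$f$ between tensor products of colors, we define
$$\|f\| := \sup |D|^{1/n} \in [0,\infty],$$
where $D$ runs over the closed $A$-diagrams with $n \ge 1$ additional coupons~$f$. By Theorem~\ref{HopfDiag}, bounded morphisms satisfy $\|f\| \le 1$. We have $\|af\|=|a|\,\|f\|$ for $a \in K^\times$. If $g$ is an $\cO$-linear combination of $A$-diagrams with exactly one additional coupon~$f$, we say that $g$ is derived from~$f$; in this case, $\|g\| \le \|f\|$. Finally,
\begin{equation} \label{Super}
\|f \ot g\| \ge \|f\|\,\|g\|.
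\end{equation}
Indeed, suppose that $D$ contains $n$ coupons~$f$ and $D'$ contains $n'$ coupons~$g$. In the disjoint union of $n'$ copies of~$D$ and $n$ copies of~$D'$, we can move the coupons together in pairs, and we obtain a diagram with $nn'$ coupons $f \ot g$.

Let $V$ be the Yetter-Drinfel'd module~$A$ with the regular action and the coadjoint coaction, and let $Y$ be $A$ with the adjoint action and the regular coaction. The monodromy with an invertible object $x \in \cC$ defines a monoidal automorphism~$\gamma_x$ of the identity functor of~$\cC$, which has finite order. Unless we say otherwise, $\gamma_x$ denotes its value on~$V$. It is bounded, since it is given by a loop colored by~$x$.

\begin{lemma}
If $x$ does not centralize~$A$, then $\|\gamma_x-\id\|=1$.
\end{lemma}
\begin{pf}
\begin{pflist}
\item
Let $\varphi_x: A \to \one$ be the partial trace of $\gamma_x \circ \mu_A$ over the second tensor factor, so that $\varphi_\one=\lambda$. Its value on the unit is $f:=\Tr(\gamma_x)$. Multiplication by~$\Lambda$ is the idempotent~$\Lambda\varepsilon_A$ with image~$\one$, so $\varphi_x\Lambda=1$.

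The same construction applies to every $A$-module, and it takes tensor products to convolution products. The diagonal action on $A \ot A$ is isomorphic to the action on the first factor. Therefore $\varphi_x*\varphi_x=f\varphi_x$. Since $\lambda$ is an integral, we also have $\varphi_x*\lambda=\lambda*\varphi_x=f\lambda$. So $\varphi_x/f-\lambda/m$ is an idempotent of the convolution algebra if $f \neq 0$.

The map $\varphi \mapsto (\varphi \ot \id)\Delta_A$ is an injective antihomomorphism from the convolution algebra to the endomorphisms of~$Y$ in~$\cC$. The image $\Phi_x$ of~$\varphi_x$ is the partial trace over~$V$ of
$$(\gamma_x \ot \id_Y) \circ \tau_{Y,V} \circ \sigma_{Y,V}^{-1},$$
as we see by inserting the formula for~$\tau$ and moving the closing arc to the other side.

\item
Suppose that $\|\gamma_x-\id\|<1$. Then $|f-m|<1$, so $f$ is a unit of~$\cO$. The idempotent
$$E := \frac{\Phi_x}{f}-\frac{\Phi_\one}{m} = \frac{1}{f}(\Phi_x-\Phi_\one)-\frac{\Tr(\gamma_x-\id)}{fm}\,\Phi_\one$$
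is derived from $\gamma_x-\id$. Hence $\Tr(E)=\Tr(E^n)$ tends to zero, and $E=0$. This means that $\varphi_x/f=\lambda/m$, and by evaluating on~$\Lambda$ we get $f=m$. As $f$ is a sum of $m$ roots of unity, namely the eigenvalues of~$\gamma_x$, we find that $\gamma_x=\id$.\fin
\end{pflist}
\end{pf}

\subsection{} \label{Dede}
The preceding lemma allows us to imitate Dedekind's argument:

\begin{lemma}
Let $x_1,\dots,x_t$ be invertible objects such that $x_i \ot x_j^*$ does not centralize~$A$ for $i \neq j$, and write $\gamma_i:=\gamma_{x_i}$. Let $e_1,\dots,e_t$ be endomorphisms of a tensor product of colors, and let $w$ be a morphism with $0<\|w\|<\infty$. Suppose that $\sum_i e_i \ot w \ot \gamma_i^{\ot n}$ is derived from~$w$ for all $n \ge 0$. Then every $\cO$-linear combination~$e$ of $e_1,\dots,e_t$ satisfies $\|e\| \le 1$.
\end{lemma}
\begin{pf}
For each~$l$, we have
$$e_l \ot w \ot \bigotimes_{j \neq l}(\gamma_l-\gamma_j) = \sum_i e_i \ot w \ot \bigotimes_{j \neq l}(\gamma_i-\gamma_j).$$
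If we expand the right-hand side and reorder the tensor factors by braiding, we see that it is derived from~$w$. Let $g$ be the tensor product of the morphisms $\gamma_i-\gamma_j$ over all pairs $i \neq j$. It follows that every $e_l \ot w \ot g$, and hence $e \ot w \ot g$, is derived from~$w$. By Lemma~\ref{Rigid} and~(\ref{Super}), we have $\|g\| \ge 1$, and therefore $\|e\|\,\|w\| \le \|e \ot w \ot g\| \le \|w\|$.\fin
\end{pf}

We say that $A$ is reduced if the M\"uger center of~$\cB$, which consists of the objects of~$\cB$ that centralize~$A$, is $\Vect$ or~$\sVect$.

\begin{cor}
Suppose that $A$ is reduced and that $y \in \cB$ is simple. Let $P$ be the projector of $y \ot y^*$ onto a sum of invertible constituents that includes~$\one$. If $P \ot w$ is derived from~$w$ for some $w$ with $0<\|w\|<\infty$, then $p$ does not divide~$d(y)$.
\end{cor}
\begin{pf}
Let $x_1=\one,x_2,\dots,x_t$ be these constituents, which occur with multiplicity one, and let $e_i$ be their projectors. The objects $x_i \ot x_j^*$ fix~$y$. The odd line of~$\sVect$ in the M\"uger center cannot fix~$y$, because it changes the sign of the twist. So $x_i \ot x_j^*$ does not centralize~$A$ for $i \neq j$.

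The monodromy of $y \ot y^*$ and $V^{\ot n}$, composed with $P \ot \id$, is $\sum_i e_i \ot \gamma_i^{\ot n}$. The lemma therefore gives $\|e_1\| \le 1$. But $e_1$ is the composition of an evaluation and a coevaluation, divided by~$d(y)$. We can join $n$ copies of it so that the strands form a single unknotted loop, and this diagram has the value $d(y)^{1-n}$. Hence $|d(y)|^{-1} \le \|e_1\| \le 1$.\fin
\end{pf}

\subsection{} \label{Nilp}
We first treat the nilpotent case:

\begin{prop}
Suppose that $A$ is reduced and that $\cB$ is nilpotent. If $p$ does not divide~$m$, then $p$ does not divide~$\dim(\cB)$.
\end{prop}
\begin{pf}
\begin{pflist}
\item
Write $\cB=\cB_p \boxtimes \cB_{p'}$, where the dimension of~$\cB_{p'}$ is prime to~$p$. If $\cB_p$ is not pointed, the last nonpointed term of its descending central series contains a noninvertible simple object~$y$ for which $y \ot y^*$ is a sum of invertible objects. Then $d(y)^2$ is the order of a nontrivial subgroup of the group of invertible objects of~$\cB_p$, so $p$ divides~$d(y)$. This contradicts Corollary~\ref{Dede}, applied with $P=\id$ and $w=\id_\one$. So $\cB_p$ is pointed.

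\item
Let $x_1,\dots,x_t$ represent the invertible objects of~$\cB_p$ modulo those in the M\"uger center. Let $e_i$ be the projector of~$V$ onto the sum of the simple subobjects whose factor in~$\cB_p$ lies in the class of~$x_i$. Monodromies have $p$-power order in~$\cB_p$, and order prime to~$p$ in~$\cB_{p'}$. Hence $\sum_i e_i \ot \gamma_i^{\ot n}$ is a power of the monodromy of $V$ and~$V^{\ot n}$, and it is therefore bounded.

For an invertible object $x \in \cB_p$, we have $\gamma_x-\id=\sum_i(\zeta_i-1)e_i$, where the $\zeta_i$ are roots of unity of $p$-power order. Since $|\zeta_i-1|<1$, Lemma~\ref{Dede} gives $\|\gamma_x-\id\|<1$. By Lemma~\ref{Rigid}, $x$ centralizes~$A$. So $\cB_p$ is contained in the M\"uger center, and it remains to exclude the case where $p=2$ and $\cB_2=\sVect$.

\item
In this case, $\cB_{2'}$ is modular. We can therefore replace $\cC$ by the Deligne product of $\cB_{2'}$ and the center of the category of $\mathbb{Z}/2$-graded vector spaces. In it, $\cB$ is the centralizer of the odd line~$\psi$. Let $x$ be an invertible object of the second factor that is different from $\one$ and~$\psi$. Then $\gamma_x$ is an involution, and it acts on~$\psi$ by~$-1$.

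The dimension of the category~$\cD$ of Paragraph~\ref{Double} is now four times an odd number. With the trivial action and coaction, $\psi$ is an object of~$\cD$. Its centralizer~$\cD_0$ consists of the Yetter-Drinfel'd modules that lie in~$\cB$, and $\dim(\cD_0)=\dim(\cD)/2$. For simple objects $X,Z \in \cD$, we have $S_{\psi \ot X,Z}=\pm S_{XZ}$, where the sign is positive precisely if $Z \in \cD_0$. If $\psi \ot X \not\cong X$, the orthogonality relations therefore give
\begin{equation} \label{Orth}
\sum_{Z \in \cD_0 \text{ simple}} S_{XZ}S_{XZ^*}=\dim(\cD_0).
\end{equation}
This applies to every simple $X \in \cD_0$, since $\psi$ changes the sign of its twist. Dividing by~$d(X)^2$, we see that $d(X)^2$ divides $\dim(\cD_0)$, which is twice an odd number. So the simple objects of~$\cD_0$ have odd dimension.

\item
Let $\chi(Z)$ be the trace of~$\gamma_x$ on $Z \in \cD$. It is an integer congruent to~$d(Z)$ modulo~$2$. As $\chi$ is a character of the Grothendieck ring, there is a simple object~$X$ with $\chi(Z)=S_{XZ}/d(X)$ for all~$Z$. The object $I'(x)$ has odd dimension~$m$, and none of its constituents lies in~$\cD_0$. So $\chi$ does not vanish on all simple objects outside~$\cD_0$. This means that $\psi \ot X \not\cong X$, so that (\ref{Orth}) holds for~$X$.

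For simple $Z \in \cD_0$, the number $S_{XZ}/d(Z)=d(X)\chi(Z)/d(Z)$ is a rational algebraic integer, and it is nonzero by the third step. So $S_{XZ}S_{XZ^*}=S_{XZ}^2 \ge d(Z)^2$, and (\ref{Orth}) forces equality for all these~$Z$. For $Z=\one$, we get $d(X)=1$, and then $\chi(Z)=\pm d(Z)$ in general. Thus $\gamma_x$ is a scalar on every simple object of~$\cD_0$. In particular, it is an $A$-linear endomorphism of the regular module~$V$. As it fixes the unit, it is the identity. So $A$ lies in~$\cB_{2'}$, contrary to the fact that it generates~$\cB$.\fin
\end{pflist}
\end{pf}

\subsection{} \label{Solv}
In the solvable case, we use the additional morphism~$w$ in Corollary~\ref{Dede}. We also need a theorem of S.~Natale: If an integral braided fusion category is solvable, then the de-equivariantization of the centralizer of a maximal Tannakian subcategory is pointed (cf.~\cite{Na}, Thm.~1.1).

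\begin{prop}
Suppose that $A$ is reduced and that $\cB$ is solvable. If $m$ and $\dim(\cC)$ are relatively prime, then $\cB=\Vect$.
\end{prop}
\begin{pf}
\begin{pflist}
\item
By Proposition~\ref{Nilp}, it suffices to show that $\cB$ is pointed. Assume that it is not. If a prime divides the dimension of a simple object, it divides $\dim(\cC)$ and hence does not divide~$m$. Corollary~\ref{Dede}, with $w=\id_\one$, therefore shows that $y \ot y^*$ is not a sum of invertible objects if $y \in \cB$ is simple and not invertible.

\item
Let $\Rep(M)$ be a maximal Tannakian subcategory of~$\cB$. The group~$M$ is solvable. Let $C:=M/M'$ be its abelianization. There is a nonpointed subcategory $\cA \subset \cB$ that contains and centralizes $\Rep(C)$ and whose de-equivariantization by~$C$ is pointed. If $M$ is not abelian, we take $\cA:=\Rep(M/M'')$. If $M$ is abelian, we take the centralizer of $\Rep(M)$ in~$\cB$. Its de-equivariantization is pointed by Natale's theorem, and it is not pointed itself, because it contains $y \ot y^*$ for every simple $y \in \cB$.

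Let $\cC_1$ be the de-equivariantization of the centralizer of $\Rep(C)$ in~$\cC$. It is modular, and the de-equivariantization functor is faithful and braided. The image of~$\cA$ generates a pointed subcategory of~$\cC_1$, whose group~$Q$ of invertible objects carries an action of~$C$. For a $C$-stable subgroup $Q' \subset Q$, let $\cA(Q')$ consist of the objects of~$\cA$ whose image is supported on~$Q'$. Then $\cA(1)=\Rep(C)$ is pointed, but $\cA(Q)=\cA$ is not. So there are stable subgroups $Q_0 \subset Q_1$ such that $\cA(Q_0)$ is pointed, $\cA(Q_1)$ is not, and $Q_1/Q_0$ is an irreducible $C$-module, say of order~$q^k$ for a prime~$q$.

Let $y \in \cA(Q_1)$ be simple and not invertible. Its image is a multiple of the sum over a $C$-orbit in~$Q_1$. By the first step, $y \ot y^*$ does not lie in $\cA(Q_0)$, so the image of this orbit in $Q_1/Q_0$ has more than one element. The Sylow $q$-subgroup of the abelian group~$C$ acts trivially on the irreducible module $Q_1/Q_0$. Hence $d(y)$ is divisible by a prime $p \neq q$, which we now fix.

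\item
Choose an object $z \in \cC$ that centralizes $\Rep(C)$ and whose image in~$\cC_1$ contains precisely those simple objects that centralize~$Q_0$. The monodromy with~$Q_1$ grades this image by the characters of $Q_1/Q_0$, and all characters occur, because $\cC_1$ is modular. For $X \in \cA(Q_1)$, let $\beta_j$ be the pure braid on $X \ot z^{\ot k}$ in which the strand~$X$ travels once around the $j$-th strand~$z$. In~$\cC_1$, it acts on the component of degree $(a;\xi_1,\dots,\xi_k)$ by the scalar~$\xi_j(a)$. Therefore
$$\Pi_X := \prod_{j=1}^k \frac{1}{q}\,(\id+\beta_j+\dots+\beta_j^{q-1})$$
is the projector onto the components with $\xi_1(a)=\dots=\xi_k(a)=1$. It is bounded, since $p \neq q$.

Take first an object~$X$ whose image contains every element of~$Q_1$. The partial trace of~$\Pi_X$ over~$X$ acts on the component of degree $(\xi_1,\dots,\xi_k)$ of $z^{\ot k}$ by a positive integer. This integer takes its smallest value exactly if the $\xi_j$ generate the character group of $Q_1/Q_0$. The projector~$w$ onto these components is thus a polynomial in a bounded morphism, so that $\|w\|<\infty$. As it is a nonzero idempotent, we also have $\|w\| \ge 1$.

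Now take $X=y \ot y^*$, and let $P$ be its projector onto the part that lies in $\cA(Q_0)$. This part is a sum of invertible objects that includes~$\one$, and we have
$$P \ot w=\Pi_X \circ (\id_X \ot w).$$
By Corollary~\ref{Dede}, $p$ does not divide~$d(y)$, which is a contradiction.\fin
\end{pflist}
\end{pf}

\subsection{} \label{Main}
We can now prove the main results:

\begin{thm}
Let $A$ be a semisimple Yetter-Drinfel'd Hopf algebra over a semisimple Hopf algebra~$H$, and let $\cB$ be the fusion category of Yetter-Drinfel'd modules generated by~$A$.
\begin{enumerate}
\item If $\cB$ is nilpotent, every prime that divides the order of~$\sigma_{A,A}^2$ or the order of~$S_A^2$ divides~$\dim(A)$.
\item If $\cB$ is solvable, and if $\dim(A)$ and $\dim(H)$ are relatively prime, then $\cB$ is Tannakian. In particular, $\sigma_{A,A}^2=\id$, $S_A^2=\id$, and $A$ is a twist of an ordinary Hopf algebra.
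\end{enumerate}
\end{thm}
\begin{pf}
\begin{pflist}
\item
Let $\Rep(\Gamma)$ be the maximal Tannakian subcategory of the M\"uger center of~$\cB$. Let $\bar{\cC}$ be the de-equivariantization by~$\Gamma$ of its centralizer in the category of Yetter-Drinfel'd modules. This is a modular category of dimension $\dim(H)^2/|\Gamma|^2$. The image $\bar{A}$ of~$A$ is a semisimple Hopf algebra in~$\bar{\cC}$ of the same dimension as~$A$. It generates the de-equivariantization $\bar{\cB}$ of~$\cB$, whose M\"uger center is $\Vect$ or~$\sVect$ (cf.~\cite{DGNO2}, Sec.~4). So $\bar{A}$ is reduced. If $\cB$ is nilpotent or solvable, so is~$\bar{\cB}$.

\item
The de-equivariantization functor is a faithful ribbon functor. The orders of $\sigma_{A,A}^2$ and of $S_A^2=\theta_A^{\pm 1}$ can therefore be computed in~$\bar{\cB}$, so that their prime divisors divide $\dim(\bar{\cB})$. The first assertion now follows from Proposition~\ref{Nilp}.

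\item
Under the hypotheses of the second assertion, Proposition~\ref{Solv} gives $\bar{\cB}=\Vect$, i.e., $\cB \simeq \Rep(\Gamma)$. Under this braided equivalence, $A$ corresponds to an ordinary Hopf algebra~$A_0$ on which $\Gamma$ acts by automorphisms. The forgetful functor of~$\cB$ becomes a fiber functor on $\Rep(\Gamma)$, which differs from the usual one by a Drinfel'd twist $J \in K[\Gamma] \ot K[\Gamma]$. So $A$ is the vector space~$A_0$ with the product $\mu_{A_0} \circ J$ and the coproduct $J^{-1} \circ \Delta_{A_0}$.\fin
\end{pflist}
\end{pf}

The hypotheses on~$\cB$ follow from hypotheses on~$H$ alone. The category of all Yetter-Drinfel'd modules is nilpotent if $H$ is the group ring of a nilpotent group, or if $\dim(H)$ is a prime power. It is solvable if the module category of~$H$ is solvable, for example if $H$ is the group ring of a solvable group, or if $\dim(H)$ has at most two prime divisors (cf.~\cite{ENO2}, Thm.~1.6).

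\subsection{} \label{Groups}
Over group rings, the second assertion can be made explicit:

\begin{cor}
Let $G$ be a finite solvable group, and let $A$ be a semisimple Yetter-Drinfel'd Hopf algebra over~$K[G]$ whose dimension is relatively prime to~$|G|$. Then $A$ is graded by an abelian normal subgroup $N \subset G$, and there is an alternating bicharacter~$\beta$ of~$N$ such that
$$\sigma_{A,A}(a \ot b)=\beta(g,h)\;b \ot a$$
for all $a \in A_g$ and $b \in A_h$. If every abelian normal subgroup of~$G$ is cyclic, $A$ is trivial.
\end{cor}
\begin{pf}
The degrees that occur in objects of~$\cB$ form a normal subgroup~$N$. For $X,X' \in \cB$, the monodromy takes $v \ot v' \in X_g \ot X'_h$ to $(ghg^{-1}).v \ot g.v'$, and by Theorem~\ref{Main} it is the identity. So $N$ is abelian, and $g$ acts on~$X'_h$ by a scalar that is inverse to the scalar by which $h$ acts on~$X_g$. This scalar $\beta(g,h)$ is thus independent of~$X'$. It is multiplicative in~$g$, and because $\beta(g,h)\beta(h,g)=1$, also in~$h$. Since the twist of~$\cB$ is trivial, we have $\beta(g,g)=1$. An alternating bicharacter of a cyclic group is trivial.\fin
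\end{pf}

This completes the proof of the two theorems in the introduction. Finally, we show that the twist cannot be avoided. The construction is of the type used for twisted group rings in~\cite{GN}.

\begin{prop}
For a finite abelian group~$G$, the following conditions are equivalent:
\begin{enumerate}
\item Every semisimple Yetter-Drinfel'd Hopf algebra over~$K[G]$ whose dimension is relatively prime to~$|G|$ is trivial.
\item $G$ is cyclic.
\end{enumerate}
\end{prop}
\begin{pf}
By the preceding corollary, the second condition implies the first. If $G$ is not cyclic, it maps onto $(\mathbb{Z}/p)^2$ for some prime~$p$. So there are elements $g_1,g_2 \in G$ and characters $\chi_1,\chi_2$ with $\chi_i(g_i)=1$ and $\chi_2(g_1)=\chi_1(g_2)^{-1} \neq 1$. Choose a prime~$\ell$ that is congruent to~$1$ modulo~$|G|$. An automorphism of $\mathbb{Z}/\ell$ of order~$|G|$ defines a grading of the Hopf algebra $K[\mathbb{Z}/\ell]$ by $\mathbb{Z}/|G|$, all of whose components are nonzero. We give the $j$-th component the degree~$g_i^j$ and let $G$ act on it via~$\chi_i^j$. This yields a trivial Yetter-Drinfel'd Hopf algebra~$A_i$.

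The monodromy of $A_1$ and~$A_2$ is the identity, so their braided tensor product is a Yetter-Drinfel'd Hopf algebra. It has dimension~$\ell^2$, and it is semisimple, because the tensor product of the normalized integrals is a normalized integral. It is not trivial, because $\sigma_{A_1,A_2}$ is not the flip.\fin
\end{pf}

\end{document}
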